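# The longest coherence time of an optically trapped atomic qubit under phonon jumping

Claude

*Autonomous unpublished manuscript*

## Abstract

Trap noise makes an optically trapped atom jump between phonon states. In the present description of the resulting qubit decoherence, every jump erases the coherence, so the coherence time $T_2$ cannot exceed the inverse jumping rate. We show that this limit can be passed, and we determine the true one for a harmonic trap. We derive an upper bound for all protocols with $N$ pulses of arbitrary times, axes and angles, and prove that $\pi$-pulse sequences attain it for large $N$. For pointing noise along one axis, the optimum is $T_2\simeq2.47\sqrt{N/\chi\Gamma}$, where $\Gamma$ is the heating rate and $\chi$ is the qubit shift per phonon. An explicit chirped sequence reaches it. In three dimensions, no protocol outlasts equally spaced pulses by more than the sharp factor $(32/27)^{1/4}$. For intensity noise with energy growth rate $\gamma$, the optimum is only $T_2\simeq(2/\gamma)\ln N$. For the parameters of the cesium experiment with $T_2\approx20$ s, a tenfold shorter pulse spacing is predicted to move the phonon-jumping limit to about 180 s. The work is theoretical and reports no new measurement.

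## I. Introduction

Hyperfine qubits in optically trapped alkali atoms store quantum information for many seconds. With dynamical decoupling, cesium (Cs) has reached $T_2=12.6$ s in tweezers [1] and $T_2=16.6$ s in a blue-detuned bottle beam trap, or about 20 s after correction for atom loss [2]. The latter is still the longest alkali value listed in a recent review [3].

Atomic motion affects the qubit through the differential light shift (DLS) [4–6]. Tian et al. [2] identified noise-driven changes of the phonon number as a limit on $T_2$ and named the effect phonon-jumping-induced decoherence (PJID). They took the jumps in the two qubit states to be independent. This gives a coherence $e^{-Rt}$ for every pulse sequence, where $R$ is the total jumping rate [7]. The description has since been applied to quartic traps [8].

Related problems have been treated in other settings. Chen and Liu [9] used the Kubo–Anderson theory of frequency jumps [10] to show that the Carr-Purcell-Meiboom-Gill (CPMG) sequence is the best $\pi$-pulse sequence for stationary jump noise, at leading order in the storage time. Dephasing by a damped thermal oscillator is exactly solvable [11], and Atalaya et al. [12] obtained its stationary rate under CPMG pulses. For Gaussian noise, there are limits on decoupling [13] and methods for the nonstationary case [14]. The phonon number of a heated atom, however, is neither stationary nor Gaussian, and $T_2$ lies outside any short-time expansion. These results therefore do not determine how long the qubit can be stored.

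In this article, we answer that question with matching upper and lower bounds. We first replace the law $e^{-Rt}$ by one that depends on the pulse spacing. We then optimize over all pulse protocols, for pointing noise and for intensity noise, and apply the results to Cs. The longer proofs are in the Supplementary Materials (SM).

## II. The coherence carried through phonon jumps

Both qubit states are trapped by the same light, so they see the same noise:

$$H=\frac{\mathbf p^2}{2M}+\Big(1+\frac\eta2\sigma_z\Big)\frac M2[1+\epsilon(t)]\sum_{q=x,y,z}\omega_q^2[q-\xi_q(t)]^2 .\tag{1}$$

Here $\eta\sim10^{-4}$ is the fractional DLS. The intensity noise $\epsilon$ and the pointing noise $\xi_q$ have one-sided spectra $S_k$ and $S_q$. Slow fluctuations of the DLS are a separate channel [2,4] and are left out.

For one axis, the static spin-dependent term is $\hbar\eta\omega\sigma_z(a+a^\dagger)^2/8$. The noise couples through $\hbar\omega\epsilon(a+a^\dagger)^2/4$ and $-\sqrt{\hbar M\omega^3/2}\,\xi(a+a^\dagger)$. The Markov and rotating-wave approximations give

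$$\dot\rho=-\frac{i\chi}{2}\big[\sigma_z(a^\dagger a+\tfrac12),\rho\big]+\Gamma\big(\mathcal D[a]+\mathcal D[a^\dagger]\big)\rho+\frac\gamma8\big(\mathcal D[a^2]+\mathcal D[a^{\dagger2}]\big)\rho,\tag{2}$$

where $\mathcal D[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$ and

$$\chi=\frac{\eta\omega}2,\qquad\Gamma=\frac{\pi M\omega^3S_q(\omega)}{2\hbar},\qquad\gamma=\frac{\pi\omega^2S_k(2\omega)}2 .$$

The three axes contribute independently when all $\omega_q$ and $2\omega_q$ are distinct. The pulse spacing $\tau$ should be long compared with $1/\omega$ and with the noise correlation time, and the pulse train should not be resonant with $2\omega$. The spin dependence of the noise coupling, which we dropped, costs $O(\eta^2)$ per jump, compared with the $O(\eta^2\omega^2\tau^2)$ retained below.

**All bounds and limits below are statements about Eq. (2), with ideal instantaneous pulses.** The motion starts in a thermal state with fixed mean phonon numbers $\bar n_q\ge0$.

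The $2\times2$ blocks $\langle n|\rho|n\rangle$ obey closed equations. They describe a spin precessing at $\chi(n+\frac12)$ while $n$ jumps by $\pm1$ or $\pm2$ at the rates

$$r_{+1}=\Gamma(n+1),\quad r_{-1}=\Gamma n,\quad r_{+2}=\frac\gamma8(n+1)(n+2),\quad r_{-2}=\frac\gamma8n(n-1).\tag{3}$$

Their sum over jumps and axes is the $R$ of Ref. [2]. But a jump transfers the whole spin block, including its off-diagonal element. If $\chi=0$, there is no decoherence at any jumping rate.

Let $y(t)=\pm1$ change sign at each $\pi$-pulse, and let $Y(t)=\int_0^ty\,dt'$. If $Y(T)=0$, the coherence after a storage time $T$ is

$$C=\big|\langle e^{-i\phi}\rangle\big|,\qquad\phi=\sum_q\chi_q\int_0^Ty\,n_q\,dt=-\sum_{\text{jumps}}\chi_q\,\Delta n\,Y(t_{\rm jump}).\tag{4}$$

For CPMG pulses at $t=(j-\frac12)\tau$ with $T=N\tau$, $Y$ is a triangle wave between $\pm\tau/2$. Let $N\to\infty$ with $\chi_q\tau$, $\Gamma_qT$ and $\gamma_qT$ fixed. Given the sequence of jumps, their times in units of $T$ have a joint density independent of $N$. By the Riemann–Lebesgue lemma, the values $Y(t_{\rm jump})$ become independent and uniform. Hence

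$$C=\Big|\Big\langle\prod_{\text{jumps}}\operatorname{sinc}\frac{\chi_q\Delta n\,\tau}{2}\Big\rangle\Big|,\qquad\operatorname{sinc}x=\frac{\sin x}{x}.\tag{5}$$

The same factor per jump is implicit in the stationary rate of Ref. [12]. The law $e^{-RT}$ is the special case in which all these factors vanish.

For pointing noise the average can be evaluated (SM, Sec. 2). With $s=\operatorname{sinc}(\chi\tau/2)$, each axis contributes

$$C=\Big[\cosh\big(\sqrt{1-s^2}\,\Gamma T\big)+(2\bar n+1)\sqrt{\frac{1-s}{1+s}}\,\sinh\big(\sqrt{1-s^2}\,\Gamma T\big)\Big]^{-1}.\tag{6}$$

For any mixture of the two noises and any finite $N$, the CPMG coherence also obeys (SM, Sec. 1)

$$1-C\le\frac1{32}\Big(\frac{\eta\,\tau\,\Delta E}{\hbar}\Big)^2,\tag{7}$$

where $\Delta E$ is the standard deviation of the final motional energy. PJID is therefore small while $\Delta E\ll\hbar/\eta\tau$, however many jumps have occurred.

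## III. The longest coherence time with $N$ pulses

We now allow $N$ qubit rotations with arbitrary axes and angles, applied at arbitrary preset times. Let $\mathcal B$ be the averaged $3\times3$ map of the Bloch vector after the best final rotation, and define $C=(\operatorname{tr}\mathcal B-1)/2$. The average storage fidelity is $(2+C)/3$, and the definition agrees with Eq. (4) for $\pi$-pulses. We denote the supremum over all such protocols by $C_N^{\max}(T)$.

To bound it, suppose that the phonon numbers are revealed at inspection times $0=t_0<t_1<\dots=T$ that include all pulse times. Given this record, the phonon paths in different intervals are independent. The conditional Bloch map of interval $j$ is a rotation about $z$ times $\operatorname{diag}(\ell_j,\ell_j,1)$, where

$$\ell_j=\Big|\Big\langle\exp\Big(-i\sum_q\chi_q\int_{t_{j-1}}^{t_j}n_q\,dt\Big)\;\Big|\;\mathbf n(t_{j-1}),\mathbf n(t_j)\Big\rangle\Big| .$$

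Horn's inequality [15] states that the decreasingly ordered singular values of square matrices obey $\sum_i\sigma_i(A_1\cdots A_k)\le\sum_i\prod_j\sigma_i(A_j)$. Rotations have unit singular values, so the trace of the full conditional map is at most $1+2\prod_j\ell_j$. Averaging over the record gives

$$C\le\Lambda\equiv\Big\langle\prod_j\ell_j\Big\rangle .\tag{8}$$

This holds for every $N$, even if the rotations are chosen with knowledge of the record. We find that its largest value is attained for large $N$ without any measurement.

**Pointing noise.** Let all $\gamma_q=0$. At fixed $\chi_q$ and $\Gamma_q$, take $N,T\to\infty$ with

$$X_q=\chi_q\Gamma_qT^2/N$$

fixed. For a normalized pulse density $g(x)$ on $0\le x=t/T\le1$, define

$$D(X,g)=f(0),\qquad f''=\frac{X^2}{12g^2}f,\quad f(1)=1,\quad f'(1)=0 .\tag{9}$$

In Secs. 2 and 3 of the SM we prove

$$\lim C_N^{\max}=\sup_g\prod_q\frac1{D(X_q,g)},\tag{10}$$

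where the supremum is over positive step functions. To attain the value for a given $g$, divide the storage time into $N$ cells with $\int_{\rm cell}g\,dx=1/N$ and place a $\pi$-pulse at the center of each. CPMG is the case $g=1$, and it gives the left side of

$$\prod_q\operatorname{sech}\frac{X_q}{\sqrt{12}}\;\le\;\lim C_N^{\max}\;\le\;\prod_q\operatorname{sech}\Big(\sqrt{\frac{27}{32}}\,\frac{X_q}{\sqrt{12}}\Big).\tag{11}$$

The right side is proved in Sec. 4 of the SM. Since $X_q\propto T^2$, no protocol extends the CPMG storage time by more than $(32/27)^{1/4}\approx1.043$, whatever coherence is required. The factor is attained as the required coherence tends to one.

For noise along one axis, the optimum can be found exactly. Put $P(w)=1-\mu w^3(1-w)$ and $I=\int_0^1w^2P^{-1/2}dw$, and fix $0<\mu<256/27$ by $X=4\sqrt\mu\,I$. The optimal density, in parametric form, and the optimal coherence are

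$$g_*=\frac{4w}3,\qquad x=\frac1I\int_0^w\frac{w'^2\,dw'}{\sqrt{P(w')}},\qquad-\ln C^{\max}=\frac32\int_0^1\Big(\frac1{\sqrt P}-1\Big)\frac{dw}w .\tag{12}$$

The pulses become denser as the atom heats. For $\mu\to0$ the cell boundaries are $T(j/N)^{3/4}$. The optimality of CPMG for stationary noise [9] thus fails under heating, by an amount that Eq. (11) limits. Setting $C=1/e$ gives

$$T_2^{\max}\simeq2.47\sqrt{\frac N{\chi\Gamma}},\qquad T_2^{\rm CPMG}\simeq2.40\sqrt{\frac N{\chi\Gamma}} .\tag{13}$$

The growth is slower than the familiar $N^{2/3}$ for a stationary Lorentzian spectrum [16], because the jumping rate rises with the phonon number.

**Intensity noise.** Let $\gamma>0$ be the largest of the $\gamma_q$, attained on one axis, and let the $\Gamma_q$ be arbitrary. At fixed rates and fixed real $z$, we prove in Sec. 5 of the SM that

$$\lim_{N\to\infty}C_N^{\max}=\lim_{N\to\infty}C^{\rm CPMG}_N=\Phi(-z)\qquad\text{for}\qquad\gamma T=2\ln N+z\sqrt{8\ln N}.\tag{14}$$

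Here $\Phi$ is the standard normal distribution function. It follows that $T_2^{\max}\simeq(2/\gamma)\ln N$, independently of $\chi$ as long as $\chi\ne0$. The qubit stays coherent until the phonon number reaches $N^{1+o(1)}$, and a typical phonon number grows as $e^{\gamma t/2}$. Once $\gamma T\gg1$, reducing the intensity noise is therefore far more effective than adding pulses. In a real trap, the finite depth ends the harmonic regime and limits the range of Eqs. (13) and (14).

## IV. The phonon-jumping limit for a single Cs atom

Tian et al. fitted a residual decay rate of $0.058\ {\rm s^{-1}}$ in their bottle beam trap at $\tau=0.8$ s and attributed it mainly to pointing noise [2]. We adopt this value as $\Gamma$ for their 8.3-kHz axis, where $\chi\approx6.7\ {\rm s^{-1}}$, and take $\bar n=0$. Equation (6) gives:

| Spacing $\tau$ | Factor $s$ per jump | $T_2$ from PJID | Final mean phonon number |
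|---|---|---|---|
| 0.8 s | 0.16 | 19 s | 1.1 |
| 0.2 s | 0.926 | 68 s | 3.9 |
| 0.08 s | 0.988 | 180 s | 10 |

At the spacing they used, a jump does remove most of the coherence, which explains why $e^{-Rt}$ can fit the data. At $\tau=0.08$ s the limit is about nine times longer. The final mean energy is then about $k_B\times4\ \mu$K, well below the 50-$\mu$K barrier.

These values cover PJID only. Reference [2] reports a 105-s atom lifetime and found 0.8 s to be the best spacing. Within Eq. (2), that finding requires another error, such as pulse imperfection, which would have to be reduced before the gain could be seen.

The spin-echo experiment with added intensity noise in Ref. [2] provides a rough check. At $T=75$ ms, its fit assigns a factor $0.68\pm0.09$ to phonon jumps. Using the reported noise and temperature, we estimate 0.71 from Eq. (4). The same thermal average gives 0.23 if every jump erases the coherence (SM, Sec. 6). The fitted factor depends on the assumed decay shape, so this shows consistency rather than a decisive test.

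## V. Conclusion

A phonon jump dephases a trapped-atom qubit through its random timing, and the inverse jumping rate is not an upper limit on $T_2$. For a harmonic trap we found the limit over all $N$-pulse protocols, together with sequences that attain it at large $N$. It grows as $\sqrt N$ under pointing noise and as $\ln N$ under intensity noise. Equally spaced $\pi$-pulses come within 4.4% of the optimum in the first case and are asymptotically optimal in the second. The theory can be tested by measuring the heating rate independently and scanning the pulse spacing through $\chi\tau\sim1$.

---

# Supplementary Materials

## 1. The bound by the energy spread

For one axis, Eq. (3) gives $dn=[\Gamma+\gamma(n+\frac12)]dt+dm$, where $m$ is a martingale. With $\delta n=n-\langle n\rangle$,

$$\delta n(T)=e^{\gamma T}\delta n(0)+\int_0^Te^{\gamma(T-t)}dm,\qquad\int_0^Ty\,\delta n\,dt=W(0)\,\delta n(0)+\int_0^TW\,dm,$$

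where

$$W(t)=\int_t^Ty(t')e^{\gamma(t'-t)}dt'=-Y(t)-\gamma\int_t^TY(t')e^{\gamma(t'-t)}dt'.$$

Since $|Y|\le\tau/2$, we have $|W(t)|\le(\tau/2)e^{\gamma(T-t)}$. The increments of $m$ are uncorrelated with each other and with $\delta n(0)$. Comparing the two variances and summing over axes gives

$$\operatorname{Var}\phi\le\frac{\tau^2}4\sum_q\chi_q^2\operatorname{Var}n_q(T)=\frac{\eta^2\tau^2\Delta E^2}{16\hbar^2}.$$

Equation (7) follows from $C\ge\langle\cos(\phi-\langle\phi\rangle)\rangle\ge1-\frac12\operatorname{Var}\phi$.

## 2. The coherence under pointing noise

Consider one axis with $\gamma=0$. Its solvability is the same as that used in Refs. [11,12]. Let $F_n$ be the mean of $\exp[-i\chi\int_t^Ty\,(n+\frac12)dt']$ given $n(t)=n$. With a dot denoting the derivative with respect to $T-t$,

$$\dot F_n=\Gamma(n+1)(F_{n+1}-F_n)+\Gamma n(F_{n-1}-F_n)-i\chi y(n+\tfrac12)F_n .$$

Substitution shows that $F_n=\alpha^n/\beta^{n+1}$, where

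$$\dot\alpha=\Gamma(\beta-\alpha)-\tfrac i2\chi y\alpha,\qquad\dot\beta=\Gamma(\beta-\alpha)+\tfrac i2\chi y\beta,\tag{S1}$$

starting from $\alpha=\beta=1$. This solution is bounded in $n$, because $|\beta|^2-|\alpha|^2$ has derivative $2\Gamma|\beta-\alpha|^2\ge0$. Put $u=(\alpha+\beta)/2$ and $v=\beta-\alpha$. The thermal average is a geometric series and gives, for every $\pi$-pulse sequence,

$$C=\big|u+(\bar n+\tfrac12)v\big|^{-1}.\tag{S2}$$

Define $\vartheta$ and $\psi$ by $\dot\vartheta=\chi y$ and $\dot\psi=\Gamma\sin\vartheta$, both starting from zero. Set

$$\tilde u=\tfrac12e^{-i\psi}\big(\beta e^{-i\vartheta/2}+\alpha e^{i\vartheta/2}\big),\qquad\tilde v=e^{i\psi}\big(\beta e^{-i\vartheta/2}-\alpha e^{i\vartheta/2}\big).$$

Equation (S1) becomes

$$\dot{\tilde u}=\Gamma\cos^2(\vartheta/2)\,e^{-2i\psi}\,\tilde v,\qquad\dot{\tilde v}=4\Gamma\sin^2(\vartheta/2)\,e^{2i\psi}\,\tilde u .\tag{S3}$$

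Now take cells of length $\tau_j$ with a pulse at each center. In cell $j$, $\vartheta$ goes linearly from zero to $\pm\chi\tau_j/2$ and back. The sign alternates between cells.

We use the following averaging estimate. Suppose a linear system has coefficient matrix $A$, with $\int\|A\|\le c$ in total and $\int\|A\|\le\delta$ on each cell. Its propagator then differs from the ordered product of the matrices $1+\int_{\rm cell}A$ by at most $ce^c\delta$. This follows by summing the second-order remainders of the Dyson series over the cells. As $\delta\to0$, only the cell averages of $A$ matter.

*Proof of Eq. (6).* For CPMG, $|\psi|\le\Gamma\tau\to0$, and the cell average of $\cos\vartheta$ is $s$. The limiting equations are $\dot{\tilde u}=\frac12\Gamma(1+s)\tilde v$ and $\dot{\tilde v}=2\Gamma(1-s)\tilde u$. Inserting their solution in Eq. (S2) gives Eq. (6).

*Attainability in Eqs. (10) and (12).* Now $T\propto\sqrt N$ and $\tau_j=T/(N\bar g_j)$, where $\bar g_j$ is the cell average of $g$. The longest cell is $O(N^{-1/2})$ for a positive step function. For $g_*$, which behaves as $x^{1/3}$ near zero, it is $O(N^{-1/4})$. Thus $\vartheta\to0$ uniformly.

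The cell increments of $\psi$ alternate in sign, and their sizes form a bounded number of monotone runs. Hence $\psi=O(\Gamma\chi\tau_{\max}^2)\to0$.

Measure time in units of $T$ and use the variables $(\tilde u,\Gamma T\tilde v)$. The two coefficients in Eq. (S3) become $1+o(1)$ and $[1+o(1)]\Gamma^2T^2\vartheta^2$. The cell average of $\Gamma^2T^2\vartheta^2$ is $X^2/12\bar g_j^2$, which converges in $L^1$ to $X^2/12g^2$. The averaging estimate gives $\tilde u\to D(X,g)$ and $\tilde v\to0$, so $C\to1/D$.

The function $1/D$ is the Cameron–Martin Laplace transform of a squared planar Brownian motion [17], which here represents the motional energy.

## 3. The upper bound under pointing noise

The bound (8) factorizes over the axes. For one axis and a free interval of length $\tau$, let $K(n,m)$ be the probability of going from $n$ to $m$, multiplied by the conditional mean phase factor. With $p_n$ the initial distribution,

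$$\Lambda=\sum_{n_0,n_1,\dots}p_{n_0}\prod_j|K_j(n_{j-1},n_j)| .$$

For $y=1$, the propagator of Eq. (S1) has unit determinant and equals

$$\begin{pmatrix}(1-b^2)/d&b\\-b&d\end{pmatrix},\qquad b=\Gamma\frac{\sinh\lambda\tau}\lambda,\qquad d=\cosh\lambda\tau+\Big(\Gamma+\frac{i\chi}2\Big)\frac{\sinh\lambda\tau}\lambda,$$

with $\lambda^2=i\chi\Gamma-\chi^2/4$. Applying it to $(\alpha,\beta)=(\zeta,1)$ gives

$$\sum_mK(n,m)\zeta^m=\frac1{d-b\zeta}\Big[\frac bd+\frac\zeta{d(d-b\zeta)}\Big]^n .\tag{S4}$$

Every $K(n,m)$ is therefore a polynomial in $b$ and $1/d$ with nonnegative coefficients. Replacing $b,d$ by $|b|,|d|$ bounds $|K|$ from above and preserves the matrix form.

Put $e_\pm=|d|\pm|b|$. Since $1/e_-=\sum_m|K(0,m)|\le1$, we have $e_\pm\ge1$. After the replacement, the bracket in Eq. (S4) maps $[0,1]$ into itself, so all sums converge. In the variables $(u,v)$ the new matrix is

$$\mathsf M(\tau)=\frac1{|d|}\begin{pmatrix}(1+e_+e_-)/2&(e_+^2-1)/4\\e_-^2-1&(1+e_+e_-)/2\end{pmatrix}.$$

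For successive intervals $\tau_1,\tau_2,\dots$ we obtain the explicit finite-$N$ bound

$$\Lambda\le\Big[\begin{pmatrix}1&\bar n+\frac12\end{pmatrix}\mathsf M(\tau_1)\mathsf M(\tau_2)\cdots\begin{pmatrix}1\\0\end{pmatrix}\Big]^{-1}.\tag{S5}$$

All entries of $\mathsf M$ are nonnegative. The diagonal entries equal $(1+e_+e_-)/(e_++e_-)\ge1$. Taylor expansion gives

$$|d|=1+\Gamma\tau+O(\tau^4),\qquad|b|=\Gamma\tau-\frac{\Gamma\chi^2\tau^3}{24}+O(\tau^5),$$

and hence

$$\mathsf M_{12}=\Gamma\tau\,[1+O(\tau)],\qquad\mathsf M_{21}=\frac{\Gamma\chi^2\tau^3}{12}\,[1+O(\tau)].\tag{S6}$$

Take any $N$-pulse protocol and fix $\varepsilon>0$. Add inspection times so that there are $N'=(1+\varepsilon)N+O(1)$ intervals, none longer than $T/\varepsilon N$. Define $g=T/(N'\tau_j)$ on interval $j$. This step function is normalized, and $1/g$ is bounded uniformly in $N$ and in the protocol.

Lower the diagonal entries of $\mathsf M$ to one, drop the term $\bar n+\frac12$, and rescale $v$ by $\Gamma T$. By Eq. (S6) and the averaging estimate, the remaining product equals $D(X/(1+\varepsilon),g)+o(1)$, uniformly over protocols. The same $g$ applies to all axes, so

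$$\limsup C_N^{\max}\le\sup_g\prod_qD\big(X_q/(1+\varepsilon),g\big)^{-1}.\tag{S7}$$

To remove $\varepsilon$, iterate the integral form of Eq. (9). With $x_0=0$,

$$D=1+\sum_{m\ge1}\Big(\frac{X^2}{12}\Big)^mJ_m,\qquad J_m=\int_{0<x_1<\dots<x_m<1}\prod_{i=1}^m\frac{x_i-x_{i-1}}{g(x_i)^2}\,dx_i .\tag{S8}$$

Because $\det[\min(x_i,x_j)]=\prod_i(x_i-x_{i-1})$, this is the Fredholm determinant $\det(1+X^2\mathcal K)$ of the positive kernel $\mathcal K=\min(x,x')/[12g(x)g(x')]$. Thus $\ln D$ is concave in $X^2$, and

$$\ln D\big(X/(1+\varepsilon),g\big)\ge(1+\varepsilon)^{-2}\ln D(X,g).$$

Letting $\varepsilon\to0$ in Eq. (S7) completes the proof of Eq. (10).

## 4. The optimal pulse density

*Proof of Eq. (11).* On the simplex in Eq. (S8), $\prod_ig(x_i)$ integrates to $1/m!$. The Dirichlet integral and Hölder's inequality give

$$\frac{[(1/3)!]^m}{(4m/3)!}=\int\prod_i(x_i-x_{i-1})^{1/3}dx_i\le J_m^{1/3}(m!)^{-2/3}.$$

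Therefore

$$J_m\ge\frac{\varrho_m}{(2m)!},\qquad\varrho_m=\frac{[(1/3)!]^{3m}(m!)^2(2m)!}{[(4m/3)!]^3},$$

with $\varrho_0=1$ and $\varrho_1=27/32$. The integral for the trigamma function gives, for $\nu>0$,

$$\frac{d^2}{dm^2}\ln(\nu m)!=\int_0^\infty te^{-mt}B_t(\nu)\,dt,\qquad B_t(\nu)=\frac1{e^{t/\nu}-1}.$$

The derivative $B_t'(\nu)=t^{-1}[(t/2\nu)/\sinh(t/2\nu)]^2$ increases with $\nu$, so $B_t$ is convex. In particular, $2B_t(1)+B_t(2)\ge3B_t(4/3)$. Thus $\ln\varrho_m$ is convex in $m$, and $\varrho_m\ge(27/32)^m$. Summing Eq. (S8) gives

$$D\ge\cosh\big(\sqrt{27/32}\,X/\sqrt{12}\big),$$

which proves Eq. (11). The density $g=\frac43x^{1/3}$ has $J_1=27/64$, so the constant is sharp as all $X_q\to0$.

*Proof of Eq. (12).* The quantity $4\sqrt\mu\,I$ increases from zero to infinity on $0<\mu<256/27$, so $\mu$ is unique. Since $P(0)=P(1)=1$, we have $\int_0^1(dP/dw)P^{-1/2}dw=0$. This says $\int_0^1w^3P^{-1/2}dw=3I/4$, so $g_*$ is normalized.

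Define

$$k^2=\frac{X^2}{12g_*^2}=\frac{3\mu I^2}{4w^2},\qquad G=\frac{w^3}{3I}.$$

With primes denoting $d/dx$, we have $G'=\sqrt P$ and

$$2GG''-G'^2+1=\frac w3\frac{dP}{dw}+1-P=\frac{\mu w^4}3=4k^2G^2 .$$

It follows that the functions defined by $f_\pm'/f_\pm=(G'\pm1)/2G$ both solve $f''=k^2f$. They satisfy $f_+(0)=0$ and $f_-'(1)=0$. Hence

$$\ln D(X,g_*)=\ln\frac{f_-(0)}{f_-(1)}=\int_0^1\frac{1-G'}{2G}\,dx=\frac32\int_0^1\Big(\frac1{\sqrt P}-1\Big)\frac{dw}w .\tag{S9}$$

It remains to show that no other density does better. The Green's function of $-d^2/dx^2+k^2$ with these boundary conditions has diagonal $f_+f_-/(f_+'f_--f_+f_-')=G$. Differentiating the determinant therefore gives $\delta\ln D/\delta k^2(x)=G(x)$.

Divide the terms of Eq. (S8) at $g=g_*$ by their sum. They define a probability distribution on finite point sets $\{x_i\}$. Its mean point density is

$$k^2G=\frac{\mu Iw}4=\frac{3\mu I}{16}\,g_* .$$

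For any normalized $g$, Jensen's inequality gives

$$\ln\frac{D(X,g)}{D(X,g_*)}=\ln\Big\langle\prod_i\frac{g_*(x_i)^2}{g(x_i)^2}\Big\rangle\ge\frac{3\mu I}8\int_0^1g_*\ln\frac{g_*}g\,dx\ge0,$$

because the last integral is a relative entropy. Thus $g_*$ is the global optimum.

Expanding Eq. (S9) gives

$$\ln D=\sum_{m\ge1}\frac{\binom{2m}m}{2m\binom{4m}m}\Big(\frac\mu4\Big)^m .$$

This equals one at $\mu\approx7.69$, where $I\approx0.551$ and $X\approx6.11$. For CPMG, $X=\sqrt{12}\operatorname{arccosh}e\approx5.74$. The square roots of these two values of $X$ are the constants in Eq. (13).

## 5. The limit under intensity noise

Write $L=\ln N$, and let $n$ refer to the axis with the largest $\gamma_q$. The symbols $O_P$ and $o_P$ denote orders in probability.

*Growth of the phonon number.* The rates (3) are symmetric under exchange of the initial and final states. The process is thus a random walk on a network whose conductances are the rates. The path $n,n+2,n+4,\dots$ has finite total resistance, so the walk is transient [18]. The drift of $n$ is linear, which excludes explosion. Hence $n(t)\to\infty$ almost surely as $t\to\infty$.

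The variable $Z=\ln(n+1)$ has bounded jumps, drift $\gamma/2+O(1/n)$ and variance rate $\gamma+O(1/n)$. The martingale law of large numbers gives $Z/t\to\gamma/2$. The $O(1/n)$ terms are then integrable in time, so

$$Z(t)=\gamma t/2+\mathcal M(t)+O_P(1),$$

where $\mathcal M$ is a martingale whose variance rate tends to $\gamma$. By the martingale central limit theorem [19], $\mathcal M(T)/\sqrt{\gamma T}$ tends to a standard normal variable $\mathcal G$. For the $T$ of Eq. (14),

$$\frac{Z(T)-L}{\sqrt{2L}}\to z+\mathcal G\quad\text{in distribution}.\tag{S10}$$

The same limit holds with $Z(T)$ replaced by $\max_{t\le T}Z$. Indeed, Doob's inequality bounds the martingale fluctuations within $T^{3/4}$ of the end by $O_P(T^{3/8})$. At earlier times, the drift deficit exceeds the $O_P(T^{1/2})$ fluctuations. The limit also holds for the minimum of $Z$ over the final window $[T-L^{1/4},T]$, in which $Z$ changes by $O_P(L^{1/4})$.

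On the other axes, $\max_t\ln(n_q+1)/L\to\gamma_q/\gamma<1$. For $\gamma_q=0$ this follows from Doob's inequality, which gives $\max_tn_q=O_P(T)$.

*Dephasing in a short interval.* Let $h(n)=1/[4\gamma(n+1)]$. We claim that there is a constant $c>0$ such that, for all large $n$, a free interval of length $h(n)$ starting from $n$ has

$$\langle\ell\rangle\le e^{-c\,h(n)}.\tag{S11}$$

The other axes can only reduce $\ell$, so we ignore them. Let $\mathsf P$ be the law of the phonon path. Let $\mathsf Q$ be the law with the rates (3) frozen at their initial values $\bar r_i$.

For $\Delta=n(t)-n$ and $t\le h$, the moment equations give $\langle\Delta^2\rangle=\gamma n^2t\,[1+o(1)]$ and $\langle\Delta^4\rangle=O(n^2)$. The formula for the relative entropy of two jump processes, together with $x\ln x-x+1\le(x-1)^2$, gives

$$S(\mathsf P\|\mathsf Q)\le\int_0^h\sum_i\frac{\langle(r_i-\bar r_i)^2\rangle}{\bar r_i}\,dt=\gamma\int_0^h\langle\Delta^2\rangle\,dt+o(1)=\frac1{32}+o(1).$$

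By Pinsker's inequality, the probabilities of any event under $\mathsf P$ and $\mathsf Q$ differ by at most $\sqrt{S/2}\le1/8+o(1)$.

Under $\mathsf Q$, condition on the number of jumps of each kind. This fixes $n(h)$ and leaves the jump times independent and uniform. There are $(n/16)[1+o_P(1)]$ two-phonon jumps and $O_P(1)$ one-phonon jumps. The phase $\varphi=\chi\int_0^hn\,dt$ is therefore asymptotically normal, with variance

$$\sigma^2=\frac n{16}\,\frac{(2\chi h)^2}{12}\simeq\frac{\chi^2h}{192\gamma}\to0 .$$

Consider the event that $\varphi$ lies within $\sigma/2$ of $\theta(n(h))$ modulo $2\pi$, for any function $\theta$. Its $\mathsf Q$-probability is at most $2\Phi(\frac12)-1+o(1)$, where $2\Phi(\frac12)-1<0.39$. Its $\mathsf P$-probability is then below $2/3$ for large $n$. Hence

$$\langle\ell\rangle=\max_\theta\big\langle\cos[\varphi-\theta(n(h))]\big\rangle\le1-\tfrac13\big[1-\cos(\sigma/2)\big],$$

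which proves Eq. (S11).

*Upper bound.* Take any protocol. Inspect the phonon numbers at $t=0$, at every pulse and at $T-L^{1/4}$. Within the final window, place each next inspection a time $h(n)$ after the current one, unless a pulse or the time $T$ comes first. Each inspection time is determined by the previous record, so Eq. (8) still holds.

Let $\mathcal H$ be the event that $n\ge N$ at all inspections in the window. By Eq. (S10) and its version for the minimum, $\Pr(\mathcal H)\to\Phi(z)$.

Call an interval in the window complete if it starts at $n\ge N$ and has its full length $h(n)$. On $\mathcal H$, at most $N+1$ intervals in the window are incomplete, and their total length is at most $1/(4\gamma)$. By Eq. (S11), the running product

$$\Big(\prod_j\ell_j\Big)\exp\Big(c\sum_{\rm complete}h_j\Big)$$

is a nonnegative supermartingale, so its final mean is at most one. Therefore

$$\Big\langle\mathbf 1_{\mathcal H}\prod_j\ell_j\Big\rangle\le\exp\Big[-c\Big(L^{1/4}-\frac1{4\gamma}\Big)\Big]\to0 .\tag{S12}$$

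All estimates are uniform over protocols. Equation (8) now gives $\limsup C_N^{\max}\le1-\Phi(z)=\Phi(-z)$.

*Attainment by CPMG.* Let $\mathcal A$ be the event that every $n_q$ stays below $N/L^3$ up to time $T$. By the growth estimates, $\Pr(\mathcal A)\to\Phi(-z)$.

Stop the integral $\phi=-\sum_q\chi_q\int Y\,dn_q$ when that level is first reached. We have $|Y|\le T/2N$. Before stopping, the drift of $n_q$ is $O(N/L^3)$ and its variance rate is $O(N^2/L^6)$. The mean modulus of the stopped integral is thus $O(T^2/L^3)=O(1/L)$. It follows that $\langle\mathbf 1_{\mathcal A}e^{-i\phi}\rangle\to\Phi(-z)$.

The contribution of $\mathcal H$ to $\langle e^{-i\phi}\rangle$ vanishes by Eq. (S12). The events $\mathcal A$ and $\mathcal H$ are disjoint, and their probabilities sum to $1-o(1)$. Hence the CPMG coherence tends to $\Phi(-z)$, which proves Eq. (14).

## 6. Estimates for the Cs experiments

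Let $\Delta_1$ and $\Delta_2$ be the detunings from the D1 and D2 lines. The light shift is approximately proportional to $1/\Delta_1+2/\Delta_2$, so

$$\eta\approx\omega_{\rm hfs}\,\frac{\Delta_1^{-2}+2\Delta_2^{-2}}{|\Delta_1^{-1}+2\Delta_2^{-1}|}.$$

This gives $2.58\times10^{-4}$ at 780 nm and $1.56\times10^{-4}$ at 1052 nm.

For the 1052-nm trap with added noise, Ref. [2] gives a temperature $\Theta\approx14\ \mu$K and radial and axial frequencies of 30.3 and 2.7 kHz. The corresponding noise levels are $-104$ and $-103.5$ dB per Hz.

The following is an approximate evaluation. We treat the axes as independent and the phonon numbers as large. We also freeze the rates, since $\gamma T<0.03$ at $T=75$ ms. A two-phonon jump of either sign during a single echo has mean phase factor $\operatorname{sinc}\chi T$. The Boltzmann average for one axis is then

$$C\approx\int_0^\infty e^{-x-\kappa x^2}dx,\qquad\kappa=\frac{\gamma T}4\Big(\frac{k_B\Theta}{\hbar\omega}\Big)^2\,[1-\operatorname{sinc}\chi T].$$

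For each radial axis $\kappa\approx0.63\times0.19$, and for the axial one $\kappa\approx0.70\times0.002$. The product over the axes is $0.845^2\times0.998\approx0.71$. Replacing the square bracket by one gives $0.62^2\times0.60\approx0.23$.

The thermal mean of $R$ for these parameters is about $52\ {\rm s^{-1}}$, eight times the estimate in Ref. [2]. That estimate uses a fixed energy $k_B\Theta/2$ per axis, whereas the rate is quadratic in the energy and $\langle E^2\rangle\approx2(k_B\Theta)^2$.
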